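\documentclass[abstract=true]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\DeclareMathOperator{\g}{g}
\newcommand{\tg}{\tilde{\mathrm{g}}}

\title{A short proof of the column number formula for generic
$\Delta$-modular matrices with two rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kriepke and Schymura proved that for $\Delta \geq 10^8$ the largest generic
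$\Delta$-modular matrices with two rows have $\Delta+2$, $\Delta+3$ or
$\Delta+4$ columns, depending on $\Delta$ modulo~$6$.
We give a short, self-contained proof with the same threshold.
It uses no computer, no convex geometry and no asymptotic formulas from number
theory.
A pigeonhole argument replaces the case analysis for matrices with a small first
row, and one inequality for arithmetic progressions handles all other matrices.
Kriepke and Schymura also verified the formula for
$385 \leq \Delta \leq 1\,550$ by a separate computer enumeration, which we do
not replace.
\end{abstract}

\section{Introduction}

Bounding the minors of the constraint matrix is a natural way to interpolate
between totally unimodular integer programs and arbitrary ones.
An integer matrix with $r$ rows and rank $r$ is \emph{$\Delta$-submodular} if
its $r \times r$ minors lie in $[-\Delta,\Delta]$, and \emph{$\Delta$-modular}
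if in addition one of them is $\pm\Delta$.
It is \emph{generic} if none of these minors is zero.
We identify a generic matrix $A$ with its set of columns, and we write
$\g(\Delta,r)$ for the largest value of $\abs{A}$ among generic
$\Delta$-modular matrices with $r$ rows.
See Kriepke, Kyureghyan \& Schymura~\cite{KKS} for the role of this function in
integer programming, and Oxley \& Walsh~\cite{OW} for the link between
$\g(\Delta,2)$ and excluded minors of matroids.

For two rows, the expected answer is
\[
 \tg(\Delta) = 2\floor{\frac{\Delta+5}{6}} + 2\floor{\frac{\Delta+1}{3}} + 2 =
 \begin{cases}
  \Delta+4 & \text{if } \Delta \equiv 2 \bmod 6, \\
  \Delta+3 & \text{if } \Delta \equiv 1,3,5 \bmod 6, \\
  \Delta+2 & \text{if } \Delta \equiv 0,4 \bmod 6.
 \end{cases}
\]
(The two expressions agree for $0 \leq \Delta \leq 5$, and both grow by $6$ when
$\Delta$ does.)
Our aim is a simple proof of the following result, which was conjectured for
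large $\Delta$ in~\cite{KKS}.

\begin{theorem}[Kriepke \& Schymura~\cite{KS}]\label{thm:main}
If $\Delta \geq 10^8$, then $\g(\Delta,2) = \tg(\Delta)$.
\end{theorem}

The statement of \cite[Thm.~1.1]{KS} also lists the values
$385 \leq \Delta \leq 1\,550$.
These come from running the algorithm of~\cite{KKS} and are not treated by the
proof written in~\cite{KS}.
We replace all of that proof, including its computer-assisted steps, but we do
not reprove the outcome of the enumeration (see Section~\ref{sect:limits}).

The problem has also been studied in topology, as that of counting simple
closed curves on the torus with at most $\Delta$ pairwise intersections.
Agol~\cite{Agol} reduced the columns modulo a prime $p > \Delta$ to get
$\g(\Delta,2) \leq p+1$, and Aougab \& Gaster~\cite{AG} proved
$\g(\Delta,2) \leq \Delta + \mathcal{O}(\sqrt{\Delta}\log\Delta)$.
Balla, Filakovsk\'y, Kielak, Kr\'al' \& Schlomberg~\cite{BFKKS}, whose work on
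large $\Delta$ preceded and was independent of~\cite{KS}, determined
$\g(\Delta,2)$ for every $\Delta$ with the help of a computer.
They also prove the bound $\Delta+4$ for sufficiently large $\Delta$ without one.

Both \cite{KS} and \cite{BFKKS} first arrange that the largest entry $m$ of the
first row, the \emph{height}, is $\mathcal{O}(\sqrt{\Delta})$.
They then distinguish three regimes.
Heights $m \leq 3$ are analyzed separately, in~\cite{KS} by a case distinction
that is finished by computer.
Intermediate heights are controlled by a linear program, whose value is bounded
in~\cite{KS} by machine for $4 \leq m \leq 3257$.
Large heights need a further argument.
In~\cite{KS} this is a dual solution built from explicit asymptotics of totient
sums, and in~\cite{BFKKS} it is an area bound for convex sets combined with a
sieve modulo~$210$.

We keep the initial reduction and simplify what comes after it in two ways.
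\begin{itemize}
 \item For $m \leq 3$, the modulus in Agol's argument need not be prime.
 It only has to be coprime to~$6$.
 This gives the exact bound at once in five of the six residue classes, and
 after a few more lines in the sixth.
 It also explains the period~$6$.
 \item All heights $m \geq 4$ are treated together.
 An identity of Aougab \& Gaster~\cite[Sect.~4]{AG} shows that certain
 constraints of the linear program add up to the bound~$1$.
 We group these constraints along arithmetic progressions and compare each
 progression with its reversal.
 This improves the bound by a constant independent of $m$, so the third regime
 disappears.
\end{itemize}
The closest precursor of the second step is in~\cite{BFKKS}, where the value of
essentially the same program is shown to be less than~$1$ for each $m \geq 4$.
As we recall it, this is done by a local modification of the same sum of
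constraints, and we claim no credit for the idea of modifying that sum.
Our contribution is the grouping that makes the gain uniform.

Section~\ref{sect:estimates} contains two counting estimates.
Section~\ref{sect:reduction} gives the extremal examples, the reduction, and the
case $m \leq 3$.
The linear program is bounded in Section~\ref{sect:lp}, and
Theorem~\ref{thm:main} is deduced in Section~\ref{sect:proof}.
Section~\ref{sect:limits} comments on smaller~$\Delta$.
None of the cited results is used without proof.

\section{Elementary estimates involving the totient function}
\label{sect:estimates}

We write $\varphi$ for Euler's function, $\mu$ for the M\"obius function, and
$\log$ for the natural logarithm.
Both of the following facts are standard.

\begin{lemma}\label{lem:totient}
Let $k$ and $n$ be positive integers.
\begin{enumerate}
 \item[(i)] A closed interval $I$ of length $L \geq 0$ contains at most
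 $\frac{\varphi(k)}{k} L + \sum_{d \mid k} 1$ integers coprime to~$k$.
 \item[(ii)] We have $\sum_{d=1}^n \varphi(d)/d \geq n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The number in question is $\sum_{d \mid k} \mu(d) \abs{I \cap d\Z}$.
Each $\abs{I \cap d\Z}$ is within $1$ of $L/d$, and
$\sum_{d \mid k} \mu(d)/d = \varphi(k)/k$.

(ii) With $p$ running over primes, $\varphi(d)/d \geq 1 - \sum_{p \mid d} 1/p$.
Hence the sum is at least $n(1 - \sum_p p^{-2})$.
Since $(2j+1)^2 > 4j(j+1)$, we have
$\sum_p p^{-2} \leq \frac14 + \sum_{j \geq 1} \frac{1}{4j(j+1)} = \frac12$.
\end{proof}

\section{A reduction to matrices of bounded height}\label{sect:reduction}

From now on all matrices have two rows, and we write their columns as pairs
$(k,j)$.
A column is \emph{primitive} if $\gcd(k,j) = 1$.

\begin{definition}
A generic matrix is \emph{normalized} if its columns are primitive and its first
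row is non-negative.
Its \emph{height} is then the largest entry $m \geq 1$ of the first row.
\end{definition}

We start with the lower bound.
The matrices below are those of~\cite{KKS} (see also \cite[Ex.~3.2]{KS}), with
their two families of height three merged into one.

\begin{example}\label{ex:lower}
We show that $\g(\Delta,2) \geq \tg(\Delta)$ for all $\Delta \geq 3$.
Each matrix consists of $(0,1)$ and distinct primitive columns with first entry
$1$, $2$ or $3$.
It is therefore generic, and the minors involving $(0,1)$ are at most
$3 \leq \Delta$ in absolute value.

The $\Delta+2$ columns $(0,1),(1,0),(1,1),\ldots,(1,\Delta)$ form a
$\Delta$-modular matrix.
For odd $\Delta$ we may add $(2,\Delta)$, because
$\abs{\Delta - 2j} \leq \Delta$ for $0 \leq j \leq \Delta$.

For $\Delta = 6t+2$ with $t \geq 1$, put $u = \lceil 3t/2 \rceil \leq 2t$ and
\[
 a = (0,\ 2t+1,\ 3u+1), \qquad b = (2t+u+1,\ 2t+2u+1,\ 6t+2).
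\]
Take $(0,1)$ and all primitive $(k,j)$ with $1 \leq k \leq 3$ and
$a_k \leq j \leq b_k$.
The number of columns is
\[
 1 + (2t+u+2) + (u+1) + 2(2t-u+1) = \Delta+4.
\]
For columns $(\ell,i)$ and $(k,j)$ with $k,\ell \geq 1$, taken in either order,
the determinant $\ell j - k i$ is at most $\ell b_k - k a_\ell$, and this value
is attained.
These nine values are
\[
 (\ell b_k - k a_\ell)_{k,\ell} =
 \begin{pmatrix}
  2t+u+1  & 2t+2u+1 & 6t+2 \\
  2t+2u+1 & 4u      & 6t+1 \\
  6t+2    & 6t+1    & 18t-9u+3
 \end{pmatrix}.
\]
As $3t \leq 2u \leq 3t+1$ and $t \geq 1$, the largest of them is
$6t+2 = \Delta$.
\end{example}

The next lemma and its proof are due to Balla et al.~\cite{BFKKS}.

\begin{lemma}\label{lem:height}
For every generic $\Delta$-submodular matrix there is a normalized
$\Delta$-submodular matrix with equally many columns and height
$m \leq \sqrt{2\Delta}$.
\end{lemma}

\begin{proof}
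Dividing each column by the greatest common divisor of its entries keeps the
matrix generic and $\Delta$-submodular, and makes the columns primitive.
These three properties survive unimodular row operations and sign changes of
columns.
Use such operations to minimize the largest absolute value $m$ in the first row,
and make that row non-negative.
After adding a multiple of the first row to the second, there is a column
$(m,c)$ with $\abs{c} \leq m/2$.
Since the rows could be swapped, minimality provides a column $(k,j)$ with
$\abs{j} \geq m$.
Thus
\[
 \Delta \geq \abs{mj - kc} \geq m^2 - m^2/2 = m^2/2. \qedhere
\]
\end{proof}

As in~\cite{KS}, the number of columns is governed by the linear program
\begin{equation}\label{lp}
 \text{maximize } \sum_{k=1}^m \varphi(k) x_k
 \quad \text{subject to} \quad
 x_k + x_\ell \leq \frac{2}{k\ell} \quad (1 \leq k,\ell \leq m).
\end{equation}
Versions of the following estimate appear in each of \cite{AG,BFKKS,KS}.

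\begin{proposition}\label{prop:count}
If $A$ is a normalized $\Delta$-submodular matrix of height $m$, then there is a
feasible point $x \in \R^m$ of~\eqref{lp} with
\[
 \abs{A} \leq 1 + \Delta \sum_{k=1}^m \varphi(k) x_k + m(1+\log m).
\]
\end{proposition}

\begin{proof}
For $1 \leq k \leq m$, let $\alpha_k$ and $\beta_k$ be the least and the
greatest slope $j/h$ of a column $(h,j) \in A$ with $h \geq k$, and put
$x_k = (\beta_k - \alpha_k)/\Delta$.
Columns $(h,j)$ and $(h',j')$ with $h \geq k$ and $h' \geq \ell$ satisfy
\[
 \frac{j}{h} - \frac{j'}{h'} = \frac{h'j - hj'}{hh'} \leq \frac{\Delta}{k\ell}.
\]
So $\beta_k - \alpha_\ell$ and $\beta_\ell - \alpha_k$ are both at most
$\Delta/(k\ell)$, and adding the two bounds shows that $x$ is feasible.

If $(k,j) \in A$ with $k \geq 1$, then $j$ is coprime to $k$ and lies in the
interval $[k\alpha_k,k\beta_k]$ of length $k \Delta x_k$.
By Lemma~\ref{lem:totient}(i) there are at most
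$\Delta \varphi(k) x_k + \sum_{d \mid k} 1$ such $j$.
At most one column has first entry~$0$, and
$\sum_{k=1}^m \sum_{d \mid k} 1 \leq \sum_{d=1}^m m/d \leq m(1+\log m)$.
\end{proof}

\subsection{Matrices of height at most three}

\begin{proposition}\label{prop:small}
A normalized $\Delta$-submodular matrix $A$ of height at most $3$ has at most
$\tg(\Delta)$ columns.
\end{proposition}

\begin{proof}
Let $N$ be the least integer that exceeds $\Delta$ and is coprime to~$6$.
Give each column $(k,j)$ with $k \in \{1,2,3\}$ the \emph{label}
$jk^{-1} \in \Z/N\Z$.
The determinant of two columns with equal labels would be a multiple of $N$,
whereas its absolute value lies between $1$ and $\Delta$.
So the labels are distinct.
At most one column has no label, whence $\abs{A} \leq N+1$.
The table
\[
 \begin{array}{c|cccccc}
  \Delta \bmod 6 & 0 & 1 & 2 & 3 & 4 & 5 \\ \hline
  N+1-\Delta     & 2 & 5 & 4 & 3 & 2 & 3
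 \end{array}
\]
shows that this is the claim, unless $\Delta \equiv 1 \bmod 6$.

In that case $N = \Delta+4$, and we need $\abs{A} \leq \Delta+3$.
At most $\Delta/k+1$ columns have first entry $k \geq 1$.
So if none has first entry~$1$, then
$\abs{A} \leq \Delta/2 + \Delta/3 + 3$ and we are done.
Otherwise let $(1,a),(1,b) \in A$ with $a$ minimal and $b$ maximal.
If a column $(k,j)$ had the label $b+1$, then $N$ would divide $j - k(b+1)$.
But
\[
 \abs{j - k(b+1)} \leq \abs{j - kb} + k \leq \Delta+3 < N,
\]
so $j = k(b+1)$.
By primitivity $(k,j) = (1,b+1)$, contrary to the choice of~$b$.
In the same way, $a-1$ is not a label.
These two residues are different, because $0 < b-a+2 \leq \Delta+2 < N$.
Hence $\abs{A} \leq (N-2)+1 = \Delta+3$.
\end{proof}

\section{An upper bound on the value of \texorpdfstring{\eqref{lp}}{the linear
program} for all heights above three}\label{sect:lp}

In this section we fix $m \geq 4$ and a feasible point $x$ of~\eqref{lp}.
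We denote the slack of a constraint by
\[
 s(k,\ell) = \frac{2}{k\ell} - x_k - x_\ell \geq 0.
\]
For $n \geq 2$, let
\[
 P_n = \{ (k,\ell) \in \Z^2 : 1 \leq k < \ell \leq n < k+\ell,\
          \gcd(k,\ell) = 1 \}.
\]
This is the edge set of the graph $\Gamma_n$ of Aougab \& Gaster.
The first lemma restates its properties from \cite[Sect.~4]{AG}, and we follow
their induction.

\begin{lemma}\label{lem:identity}
For $2 \leq n \leq m$, we have
\[
 \sum_{(k,\ell) \in P_n} s(k,\ell) = 1 - \sum_{k=1}^n \varphi(k) x_k.
\]
\end{lemma}

\begin{proof}
For $n = 2$, both sides equal $1 - x_1 - x_2$.
For $n \geq 3$, the set $P_n$ arises from $P_{n-1}$ by replacing each of the
$\varphi(n)/2$ pairs $(k,\ell)$ with $k+\ell = n$ by the two pairs $(k,n)$ and
$(\ell,n)$.
Since $\frac{1}{kn} + \frac{1}{\ell n} = \frac{1}{k\ell}$, we have
$s(k,n) + s(\ell,n) = s(k,\ell) - 2x_n$.
So the left side decreases by $\varphi(n) x_n$, as does the right side.
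\end{proof}

It remains to find slack in $P_m$.
The key observation is that the constraints for consecutive terms of an
arithmetic progression cannot all be tight.

\begin{lemma}\label{lem:progression}
Let $d \geq 1$ and $r \geq 2$, let $k_i = k_0 + id \in \{1,\ldots,m\}$ for
$0 \leq i \leq r$, and put $c = (k_0+k_r)/2$.
Then
\[
 \sum_{i=0}^{r-1} s(k_i,k_{i+1}) \geq \frac{r^3 d^2}{4c^4}.
\]
\end{lemma}

\begin{proof}
The terms
$\frac{1}{k_i k_{i+1}} = \frac1d \bigl(\frac{1}{k_i} - \frac{1}{k_{i+1}}\bigr)$
add up to $\frac{r}{k_0 k_r}$.
We pair each $k_i$ with $k_{r-i}$ and apply the constraints for these new pairs:
\begin{align*}
 \sum_{i=0}^{r-1} s(k_i,k_{i+1})
 &= \frac{2r}{k_0 k_r} - (x_{k_0} + x_{k_r})
    - \sum_{i=1}^{r-1} (x_{k_i} + x_{k_{r-i}}) \\
 &\geq 2 \sum_{i=1}^{r-1}
    \left( \frac{1}{k_0 k_r} - \frac{1}{k_i k_{r-i}} \right)
  = 2 \sum_{i=1}^{r-1} \frac{i(r-i)d^2}{k_0 k_r \cdot k_i k_{r-i}}.
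\end{align*}
Both $k_0 k_r$ and $k_i k_{r-i}$ are at most $c^2$, and
$\sum_{i=1}^{r-1} i(r-i) = (r^3-r)/6 \geq r^3/8$.
\end{proof}

\begin{proposition}\label{prop:lp}
For $m \geq 4$, every feasible point $x$ of~\eqref{lp} satisfies
\[
 \sum_{k=1}^m \varphi(k) x_k
 \leq 1 - \frac{1}{125m} \floor{\frac{m+1}{5}}
 \leq 1 - \frac{m-3}{625m}.
\]
\end{proposition}

\begin{proof}
Put $n = \floor{(m+1)/5} \geq (m-3)/5$ and let $1 \leq d \leq n$.
A pair $(k,k+d)$ lies in $P_m$ if and only if $k$ is coprime to $d$ and
\[
 \frac{m-d}{2} < k \leq m-d.
\]
This range consists of $\lceil (m-d)/2 \rceil \geq 2d$ consecutive integers,
because $m-d \geq 4d-1$.

Fix one of the $\varphi(d)$ residue classes modulo $d$ that are coprime to $d$.
Let $k_0 < \dots < k_{r-1}$ be its members in the range, so that $r \geq 2$, and
put $k_r = k_{r-1} + d \leq m$.
As $k_0 - d$ and $k_r$ are outside the range, we have $2k_0 \leq m+d$ and
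$m < k_r + d$.
Together these give $k_0 < (r+2)d \leq 2rd$.
The midpoint $c = k_0 + rd/2$ therefore satisfies $c \leq \frac52 rd$, as well
as $c \leq m$.
By Lemma~\ref{lem:progression}, the pairs $(k_i,k_{i+1}) \in P_m$ have total
slack at least
\[
 \frac{1}{4dc} \left( \frac{rd}{c} \right)^3
 \geq \frac{1}{4dm} \left( \frac25 \right)^3 = \frac{2}{125dm}.
\]
Different choices of $d$ and of the residue class give disjoint subsets of
$P_m$, and all remaining slacks are non-negative.
Lemmas~\ref{lem:identity} and~\ref{lem:totient}(ii) now yield
\[
 1 - \sum_{k=1}^m \varphi(k) x_k
 \geq \frac{2}{125m} \sum_{d=1}^n \frac{\varphi(d)}{d}
 \geq \frac{n}{125m}. \qedhere
\]
\end{proof}

\begin{remark}
Since $m \leq 5n+3 \leq 8n$, the value of~\eqref{lp} is at most $0.999$ for all
$m \geq 4$.
This is the bound obtained in Sections~4 and~5 of~\cite{KS}.
\end{remark}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{the main theorem}}
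\label{sect:proof}

Let $\Delta \geq 10^8$ and put $M = \sqrt{2\Delta} > 14\,000$.
Example~\ref{ex:lower} gives $\g(\Delta,2) \geq \tg(\Delta)$.
By Lemma~\ref{lem:height}, it remains to show $\abs{A} \leq \tg(\Delta)$ for
every normalized $\Delta$-submodular matrix $A$ of height $m \leq M$.
For $m \leq 3$, this is Proposition~\ref{prop:small}.

For $m \geq 4$, Propositions~\ref{prop:count} and~\ref{prop:lp} give
\begin{equation}\label{eq:final}
 \abs{A} \leq \Delta + 1 - \frac{m-3}{m}
 \left( \frac{\Delta}{625} - \frac{m^2}{m-3} (1+\log m) \right).
\end{equation}
Here $\frac{m^2}{m-3} = m + 3 + \frac{9}{m-3} \leq M + 12 \leq 1.001\,M$.
The function $(1+\log y)/y$ decreases for $y \geq 1$, and $\log 14\,000 < 10$.
Hence
\[
 \frac{m^2}{m-3} (1+\log m)
 \leq 1.001\,M^2 \cdot \frac{1+\log M}{M}
 \leq 2.002\,\Delta \cdot \frac{11}{14\,000}
 = 0.001573\,\Delta < \frac{\Delta}{625}.
\]
So \eqref{eq:final} implies $\abs{A} \leq \Delta+1 < \tg(\Delta)$. \qed

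\section{Scope and limitations of the argument}\label{sect:limits}

The hypothesis $\Delta \geq 10^8$ enters only through the numerical estimate in
Section~\ref{sect:proof}.
The lower bound, and its optimality among matrices of height at most three, hold
for every $\Delta \geq 3$.

The equality $\g(\Delta,2) = \tg(\Delta)$ also follows whenever $\Delta \geq 3$
and $p = \tg(\Delta)-1$ is prime, by Agol's original argument.
Indeed, $p > \Delta$, so no $2 \times 2$ minor vanishes modulo $p$.
The columns thus span distinct lines of $\mathbb{F}_p^2$, and there are only
$p+1$ such lines.
For instance, $p = 389$ settles $\Delta = 386, 387, 388$.

For the other values in $385 \leq \Delta \leq 1\,550$ we have no proof of the
upper bound by hand, since the error term in Proposition~\ref{prop:count}
outweighs the gain from Proposition~\ref{prop:lp}.
There the upper bound still rests on the computations in~\cite{KS}
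and~\cite{BFKKS}.
Both report $\g(384,2) = 387 > \tg(384)$, so an argument covering that range
would have to be sharp at its lower end.

\end{document}
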